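# A short proof of Baldassarri's theorem on a $p$-adic entire function with integral values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldassarri constructed a series $\Psi\in T+T^2\mathbb Z[[T]]$ that is $p$-adically entire, maps $\mathbb Q_p$ into $\mathbb Z_p$, and trivializes the addition law of Witt covectors. We prove this from one convexity inequality and one congruence, without using any theory of covectors. The proof works over every non-archimedean local field. A count of zeros then gives the product expansion of $\Psi$, its Newton polygon, and its boundedness on strips.

## 1. Statements and previous work

Let $K$ be a non-archimedean local field with ring of integers $\mathcal O$, uniformizer $\pi$ and residue field $\mathbb F_q$. Let $C$ be a completed algebraic closure of $K$, with ring of integers $\mathcal O_C$ and valuation $v$ normalized by $v(\pi)=1$. Baldassarri's setting is $\pi=p$, with $K=\mathbb Q_p$ or its unramified extension $\mathbb Q_q$. In that case $\mathbb Z[\pi]=\mathbb Z$.

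Every $a\in K$ has a unique Teichmüller expansion
$$a=\sum_{i\gg-\infty}a_i\pi^i,\qquad a_i\in\mathcal O,\quad a_i^q=a_i .$$
The Witt addition polynomials $\varphi_n(U_0,\dots,U_n;V_0,\dots,V_n)$ are defined recursively by
$$\sum_{i=0}^n\pi^i\varphi_i^{\,q^{n-i}}=\sum_{i=0}^n\pi^i\bigl(U_i^{q^{n-i}}+V_i^{q^{n-i}}\bigr).\tag{1}$$
We use nothing about them except this definition. Finally, put
$$N(t)=t\log_q t-\frac{t-1}{q-1}\qquad(t>0).$$
The function $N$ is convex, $N(1)=0$, and $N(t)/t\to\infty$ as $t\to\infty$.

**Theorem 1.** *There is a unique series $\Psi=\sum_{m\ge1}b_mT^m\in TK[[T]]$ such that*
$$\sum_{j\ge0}\pi^{-j}\,\Psi(\pi^jT)^{q^j}=T.\tag{2}$$
*It has the following properties.*

**(a)** *$\Psi\in T+T^2\mathbb Z[\pi][[T]]$, and $v(b_m)\ge N(m)$ for all $m$. In particular, $\Psi$ is entire.*

**(b)** *For all $a\in K$ and $h\in\mathcal O_C$,*
$$\Psi(a+h)\equiv a_0+h\pmod{\pi\mathcal O_C}.\tag{3}$$
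*In particular, $\Psi(K)\subset\mathcal O$, and $\Psi(\pi^{-i}a)\equiv a_i \pmod \pi$ for all $i\in\mathbb Z$.*

**(c)** *Both as formal series and uniformly on bounded subsets of $C^2$,*
$$\Psi(X+Y)=\lim_{n\to\infty}\varphi_n\bigl(\Psi(\pi^nX),\dots,\Psi(X);\ \Psi(\pi^nY),\dots,\Psi(Y)\bigr).\tag{4}$$

The limit in (4) is, by definition, the last component of a sum of two Witt covectors [3, 5]. Replacing $(X,Y)$ by $(\pi^iX,\pi^iY)$ gives the other components. Thus (c) says that
$$x\longmapsto(\dots,\Psi(\pi^2x),\Psi(\pi x),\Psi(x))$$
turns ordinary addition into covector addition.

Put $c_r=(q^r-1)/(q-1)$ for integers $r\ge0$.

**Theorem 2.**

**(a)** *Each coset of $\mathcal O$ in $K$ contains exactly one zero of $\Psi$. These zeros are simple, there are no others in $C$, and $\Psi(T)=T\prod_{z}(1-T/z)$, where $z$ runs over the nonzero zeros.*

**(b)** *For every zero $z$, including $z=0$, the Newton polygon of $\Psi(z+T)$ has vertices $(q^r,\,rq^r-c_r)$, $r\ge0$.*

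**(c)** *For $r\ge0$ and $x,y$ in the strip $K+\pi^{-r}\mathcal O_C$,*
$$v(\Psi(x))\ge-c_r,\qquad v(\Psi(x)-\Psi(y))\ge v(x-y)+r-c_r .$$

**(d)** *For $r\ge1$, $\Psi$ maps the disc $\{v>-r\}$ onto the disc $\{v>-c_r\}$ with degree $q^{r-1}$. Its compositional inverse converges exactly on $\{v>-1\}$.*

### What was known

For $K=\mathbb Q_p$, the existence of $\Psi$, its entireness, its integrality on $\mathbb Q_p$ and its addition law are due to Baldassarri [1], who used Barsotti's theory [3]. The simplest treatment I know is Baldassarri's later paper [2]. Its elementary arguments are based on a discussion with Robba, and its extension to $\mathbb Q_q$ was suggested by Candilera. My comparisons and numbering refer to the arXiv version of [2], and my account of [1] follows that paper.

- Existence is proved by a $T$-adic contraction, and entireness by repeatedly enlarging the disc of convergence (Propositions 2.1 and 2.3).
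- Integrality and the digit formula use an auxiliary recursive sequence and several inductions (Proposition 2.5 to Lemma 2.8).
- The addition law is obtained only for $q=p$. It still rests on the admissibility criteria of [1] and on Barsotti's theorem about ghost components of covectors (§0.3).
- The polygons are found by an induction on their sides, comparing the terms of (2) through three families of inequalities (§§3.1–3.2).
- Boundedness on strips and the location of the zeros are obtained only for $q=p$. They depend on an estimate for isobaric monomials (Proposition 3.10), whose proof is described as lengthy and is deferred to another paper.

### What is new

The main new point is that the bound $N$ on coefficients is preserved by every operator occurring in (2). For series obeying this bound, formal convergence implies analytic convergence. One lemma therefore gives existence, entireness and the addition law, and Barsotti's theory is no longer needed.

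The congruence (3) takes a single induction and gives integrality, the digits and the zeros in $K$. Counting these zeros replaces both the polygon computation and the deferred estimate.

The argument also proves the extensions to $q\ne p$ and to ramified fields that are expected in [2, Remarks 2.9 and 3.15]. I do not revisit the applications of $\Psi$ to Hopf algebras and almost periodic functions in [2].

The contraction below is the one used in [2], and the congruence for $q$-th powers is classical. Buium, Ralph and Simanca [4, Lemmas 10 and 11] prove analogues of (3) and of Theorem 2(a) for iterated Fermat quotients on $\mathbb Z_p$. No result of [1]–[5] is used in the proofs.

## 2. Proof of Theorem 1

Let $\mathbf T$ stand for either the variable $T$ or the pair $(X,Y)$. Let $\mathfrak m\subset K[[\mathbf T]]$ be the ideal of series without constant term. For $f\in\mathfrak m$ and $j\ge0$, put
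$$D_jf=\pi^{-j}f(\pi^j\mathbf T)^{q^j}.$$
Then $D_0$ is the identity, and (2) reads $\sum_{j\ge0}D_j\Psi=T$.

Let $B$ be the set of $f\in\mathfrak m$ such that, for every $m\ge1$, all coefficients of total degree $m$ lie in $\mathbb Z[\pi]$ and have valuation at least $N(m)$. This is an $\mathfrak m$-adically closed additive group, and it contains the variables.

**Lemma.**

1. *If $f,g\in\mathfrak m$ and $f\equiv g \pmod{\mathfrak m^k}$, then $D_jf\equiv D_jg\pmod{\mathfrak m^{k+j}}$. In particular, $D_jf\in\mathfrak m^{j+1}$.*
2. *$D_jB\subset B$.*
3. *Every element of $B$ is entire. An $\mathfrak m$-adically convergent sequence in $B$ converges to the same limit uniformly on bounded sets.*

*Proof.* 1. The difference $f^{q^j}-g^{q^j}$ lies in $(f-g)\,\mathfrak m^{q^j-1}$, and $q^j-1\ge j$.

2\. Let $f\in B$. A coefficient of degree $m$ in $D_jf$ is $\pi^{j(m-1)}$ times a sum of products of $q^j$ coefficients of $f$, whose degrees add up to $m$. So it lies in $\mathbb Z[\pi]$. By convexity of $N$, its valuation is at least
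$$j(m-1)+q^jN(m/q^j)\;=\;N(m)+\frac{q^j-1}{q-1}-j\;\ge\;N(m).$$

3\. Let $f\in B$. At a point whose coordinates have valuation at least $-r$, the terms of degree $m$ of $f$ have valuation at least $N(m)-rm$. This tends to infinity with $m$ and does not depend on $f$. Both assertions follow. ∎

### Existence, uniqueness and (a)

By part 1 of the Lemma, the map
$$f\longmapsto T-\sum_{j\ge1}D_jf$$
is a contraction of $TK[[T]]$ for the $T$-adic metric. It therefore has a unique fixed point $\Psi$, and $\Psi\equiv T\pmod{T^2}$. By part 2 the map preserves the nonempty closed set $B$, so $\Psi\in B$. By part 3, $\Psi$ is entire and (2) holds at every point of $C$.

### Proof of (b)

All congruences here are modulo ideals of $\mathcal O_C$. Since $q\in\pi\mathcal O$, the binomial theorem gives, for $u,u'\in\mathcal O_C$ and $s\ge1$,
$$u\equiv u'\pmod{\pi^s}\quad\Longrightarrow\quad u^q\equiv u'^{\,q}\pmod{\pi^{s+1}}.\tag{5}$$

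Write $x=a+h$. We prove (3) for all pairs $(a,h)$ with $v(x)\ge k$, by descending induction on the integer $k\le1$.

If $v(x)\ge1$, then $a\in\mathcal O$, so $a_0+h\equiv x\equiv0\pmod\pi$. Also $\Psi(x)\equiv0\pmod\pi$, because $\Psi\in T\mathcal O[[T]]$.

For the inductive step, let $j\ge1$. The induction hypothesis applies to $\pi^jx=\pi^ja+\pi^jh$ and gives $\Psi(\pi^jx)\equiv a_{-j}\pmod\pi$. Applying (5) $j$ times, we get $\Psi(\pi^jx)^{q^j}\equiv a_{-j}\pmod{\pi^{j+1}}$. Hence
$$\Psi(x)=x-\sum_{j\ge1}\pi^{-j}\Psi(\pi^jx)^{q^j}\equiv a+h-\sum_{j\ge1}a_{-j}\pi^{-j}\equiv a_0+h\pmod\pi .$$

### Proof of (c)

Let $F=\Psi(X+Y)$. Then $F\in B$ and $\sum_{j\ge0}D_jF=X+Y$. Let $S_n$ be the $n$-th term of the sequence in (4).

In (1), substitute $U_i=\Psi(\pi^{n-i}X)$ and $V_i=\Psi(\pi^{n-i}Y)$. This turns $\varphi_{n-j}$ into $S_{n-j}(\pi^jX,\pi^jY)$. Dividing by $\pi^n$, we obtain
$$S_n+\sum_{j=1}^nD_jS_{n-j}=\sum_{j=0}^n\bigl((D_j\Psi)(X)+(D_j\Psi)(Y)\bigr).\tag{6}$$
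By part 2 of the Lemma and induction on $n$, every $S_n$ lies in $B$.

Modulo $\mathfrak m^{n+2}$, both the right side of (6) and $\sum_{j=0}^nD_jF$ are congruent to $X+Y$. Therefore
$$S_n-F\equiv\sum_{j=1}^n\bigl(D_jF-D_jS_{n-j}\bigr)\pmod{\mathfrak m^{n+2}}.$$
By part 1 and induction on $n$, starting from the empty sum at $n=0$, this gives $S_n\equiv F\pmod{\mathfrak m^{n+2}}$. So $S_n\to F$ formally. By part 3, the convergence is uniform on bounded sets. This completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

Besides Hensel's lemma, we use three standard facts about an entire series $f=\sum f_mT^m$ over $C$ (see [6] or [7, Chapter 6]). Its Newton polygon is the lower convex hull of the points $(m,v(f_m))$.

- **(F1)** $\inf_{x\in\mathcal O_C}v(f(x))=\min_m v(f_m)$.
- **(F2)** Suppose $f_0=0$ and $v(f_1)=0$. List the nonzero zeros with multiplicity so that $v(z_1)\ge v(z_2)\ge\cdots$. Then $f=f_1T\prod_i(1-T/z_i)$, and the Newton polygon has height $-v(z_1)-\dots-v(z_{m-1})$ at $m$.
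- **(F3)** If $f\in\mathcal O_C[[T]]$ and its first unit coefficient is $f_d$, then $f$ has exactly $d$ zeros in $\{v>0\}$, counted with multiplicity.

**(a)** For $a\in K$, (3) and (F1) give
$$\Psi(a+T)\in a_0+T+\pi\mathcal O[[T]].$$
By Hensel's lemma, $\Psi$ has exactly one zero $z$ in $a+\mathcal O$, and $\Psi'(z)$ is a unit.

The zero in $\mathcal O$ is $0$. For $i\ge1$, exactly $q^i-q^{i-1}$ cosets of $\mathcal O$ consist of elements of valuation $-i$. Summing over the $q^r-1$ nonzero zeros in $\pi^{-r}\mathcal O$, we find
$$-\sum v(z)=\sum_{i=1}^r i\,(q^i-q^{i-1})=rq^r-c_r=N(q^r).\tag{7}$$

Suppose that $\Psi$ has a zero $w\notin K$, and choose $r\ge1$ with $v(w)>-r$. Replacing one zero of valuation $-r$ by $w$ strictly decreases the left side of (7). By (F2), the Newton polygon of $\Psi$ then has height less than $N(q^r)$ at $q^r$. This is impossible, because $v(b_m)\ge N(m)$ for all $m$ and $N$ is convex. So all zeros lie in $K$, and (F2) gives the product formula.

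**(b)** The series $\Psi(z+T)$ vanishes at $0$, and its linear coefficient is a unit. By (a), its zeros are simple and form a system of representatives of $K/\mathcal O$. By (F2), its polygon has slope $r$ on $[q^{r-1},q^r]$ for each $r\ge1$. The heights of the vertices are given by (7).

**(c)** By (b), this polygon lies on or above the line $m\mapsto rm-c_r$. Hence
$$G_{z,r}(T):=\pi^{c_r}\Psi(z+\pi^{-r}T)\in T\mathcal O[[T]].$$
Thus $G_{z,r}$ maps $\mathcal O_C$ into itself and does not increase distances there.

By (a), the discs $z+\pi^{-r}\mathcal O_C$ cover the strip. This proves the first inequality, and also the second when $v(x-y)\ge-r$. When $v(x-y)<-r$, the second follows from the first.

**(d)** By (b), the first unit coefficient of $G_{0,r}$ has degree $q^{r-1}$. This series maps $\{v>0\}$ into itself. Applying (F3) to $G_{0,r}-t$ for each $t$ with $v(t)>0$ proves the first assertion.

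The series $G=G_{0,1}$ lies in $T+T^2\mathcal O[[T]]$, and so does its compositional inverse $H$. Hence $H$ converges on $\{v>0\}$. If $H$ converged at any other point, it would converge on $\mathcal O_C$, and $H(G(t))=t$ would hold there. This fails at $t=\pi z$, where $z$ is a zero of $\Psi$ of valuation $-1$. The inverse of $\Psi$ is $\pi^{-1}H(\pi T)$, so it converges exactly on $\{v>-1\}$. ∎

**Remark.** By Theorem 2(b), the bound $v(b_m)\ge N(m)$ is an equality whenever $m$ is a power of $q$. For example, $v(b_{32})=129$ for $\pi=q=2$, and $v(b_{81})=284$ for $\pi=q=3$. Both values agree with Candilera's tables in [2, Appendix C].
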